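# Optimal Extraction of Pure Entangled States from Free-Fermion Chains by Distant Local Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest Schmidt rank of a pure state that local projections can extract from an arbitrary fermionic Gaussian state. It is a power of two times a central binomial coefficient, and it can be read off the two-point functions. For the XX ring of $N$ spins with $2\le m<N/2$ flips, two separated blocks of at least two sites each yield pure entanglement if and only if together they contain at least $m+2$ sites, whatever their distance. This holds in the ground state, and at all but isolated times after localized flips are released. For almost all anisotropic XY rings the threshold moves to half the ring. At any fixed separation, the extracted entanglement weighted by its probability of success diverges logarithmically with the size of the XX ring.

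## I. Introduction

Quantum many-body systems carry entanglement over long distances, and it is natural to ask whether it can be put to use. Protocols such as teleportation call for pure states, whereas two separated regions of a larger system are usually in a mixed state. For complementary regions this difficulty is absent, and the single-copy yield is well understood [1]. Localizable entanglement [2] deals with separated regions, but requires measurements on all the other sites.

Molina, Wichterich, Korepin and Bose [3] asked for pure entanglement from projections on the two regions alone. They found it in supersinglets, in XX rings with two flipped spins and, numerically, in an XY ring of six sites. They also proposed a search for the optimal projectors. Paraan *et al.* [4] later treated the two halves of an interacting Bose gas.

It is known in general that a state of full rank yields nothing [5], and that the possibility of extraction can be tested with projections alone [6]. For copies of a Bell state mixed with a product state, a measurement of Hamming weights yields pure states [7]. For fermions, Spee *et al.* [8] converted two shared Majorana pairs into a Bell pair. Salek *et al.* [9] recently analysed any number $r$ of such pairs, whose even Clifford algebra carries $\lfloor (r-1)/2\rfloor$ exact qubits. To our knowledge the optimum has not been found for a general Gaussian state, nor for separated blocks of these chains at arbitrary size.

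In this paper we find the largest extractable Schmidt rank for every fermionic Gaussian state, optimized over all projections, Gaussian or not [Eq. (8)]. The Majorana pairs of Refs. [8,9] are the case $w=0$ of our formula. We then derive extraction thresholds for the XX and XY rings of Ref. [3] at arbitrary size. We also show that the search of Ref. [3] can miss the optimum, and that its figure of merit is unbounded in the XX ground state.

## II. Projective Extraction and the Extractable Schmidt Rank

Let $|\phi\rangle$ be a state of a lattice divided into blocks A and B and a remainder C, with $a$, $b$ and $c$ sites. Nobody acts on C. Local projectors extract the normalized state $|\Phi\rangle$, with probability $\langle\chi|\chi\rangle$, if
$$P_AP_B|\phi\rangle=|\Phi\rangle_{AB}|\chi\rangle_C\neq0 .$$
Maximizing over such projectors, we define
$$\mathcal E_{PP}=\max\ \langle\chi|\chi\rangle\,S(\Phi),\qquad K=\max\ \text{Schmidt rank of }\Phi, \tag{1}$$
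where $S$ is the entanglement entropy in bits. The first quantity is that of Ref. [3], and it is positive exactly when $K\ge2$.

We write $K_{\rm par}$ for the maximal rank when the range of each projector lies in one eigenspace of the local parity, $\Pi_A$ or $\Pi_B$. This class contains the outcomes of magnetization and parity measurements, and all their refinements.

Expand $|\phi\rangle=\sum_z|M_z\rangle_{AB}|z\rangle_C$, and regard each *slice* $M_z$ as a matrix with rows labelled by A and columns by B. The slices span the support $\mathcal M$ of $\rho_{AB}$. Then $K\ge k$ if and only if there are row vectors $u_1,\dots,u_k$, column vectors $t_1,\dots,t_k$ and a linear form $\chi\ne0$ on $\mathcal M$ with
$$u_iMt_j=\delta_{ij}\,\chi(M)\qquad\text{for all }M\in\mathcal M. \tag{2}$$
Indeed, the rescaled Schmidt bras of an extracted state satisfy (2). Conversely, (2) makes the $u_i$ linearly independent, and likewise the $t_j$. Projecting on their spans maps every slice to a multiple of one matrix of rank $k$.

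This is a form of the criterion of Ref. [6]. Any product operator with a pure output gives a solution of (2). Hence $\lfloor\log_2K\rfloor$ is the largest number of perfect Bell pairs that local operations and classical communication can produce with nonzero probability.

Note that $K\ge2$ requires $u_1Mt_2=0$ on all of $\mathcal M$. This is impossible if $\rho_{AB}$ has full rank [5].

## III. Three Examples

### A. A state missed by the eigenvector search

The search of Ref. [3] looks for projectors that annihilate all but one of the eigenvectors spanning the support of $\rho_{AB}$. It is argued there that this is exhaustive. Take, however, a qubit A and a qutrit B in the state
$$|\phi\rangle=\tfrac1{\sqrt3}\big[(|00\rangle+|11\rangle)|\chi_1\rangle+|02\rangle|\chi_2\rangle\big],$$
with unit vectors obeying $0<|\langle\chi_1|\chi_2\rangle|<1$. Projecting B on its first two levels gives a Bell pair, so $\mathcal E_{PP}\ge2/3$.

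The vector $|02\rangle$ is not an eigenvector of $\rho_{AB}$, so both eigenvectors in the support have Schmidt rank two. An entangled output needs $P_A=1$, and annihilating either eigenvector then forces $P_B$ to have rank at most one. The search therefore returns zero. Proofs of optimality have to start from (2) instead.

### B. Copies of the W state

For two qubits of $|100\rangle+|010\rangle+|001\rangle$, with qubit A flipped, $\mathcal M$ is spanned by the identity and the raising operator. For $w$ copies, $\mathcal M$ is thus an algebra $\Lambda$ acting on itself by multiplication. It has a basis $\theta_S$, $S\subseteq\{1,\dots,w\}$, where $\theta_S\theta_T=\pm\theta_{S\cup T}$ for disjoint sets and $\theta_S\theta_T=0$ otherwise. We allow signs in order to cover fermions later.

For the same reason, let the $t_j$ lie in a free right $\Lambda$-module with generators $f_1,\dots,f_D$. The W states have $D=1$. Condition (2) becomes
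$$u_i(t_jz)=\delta_{ij}\,\chi(z)\qquad\text{for all }z \text{ in the algebra}. \tag{3}$$

Call a set of monomials $f_\lambda\theta_S$ an *antichain* if none is a multiple of another. Any antichain solves (3): take the $t_j$ to be its members, the $u_i$ to be the corresponding coordinates, and $\chi(z)$ to be the constant term of $z$. With
$$s(w)=\binom{w}{\lfloor w/2\rfloor},$$
the middle layer gives $k=D\,s(w)$. For $D=1$ this is the Hamming weight measurement of Ref. [7].

We now show that nothing does better. The vectors $t_j$ of any solution are *irredundant*, meaning that a relation $\sum_jt_jz_j=0$ forces every $z_j$ to have zero constant term. To see this, multiply the relation by $z$ and apply $u_i$. This gives $\chi(z_iz)=0$ for all $z$, so $z_i$ is not invertible. The argument still works if the nonzero form $\chi$ depends on $i$.

Irredundant vectors obey
$$k\le D\,s(w). \tag{4}$$
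Suppose they also lie in one eigenspace of an involution $\Gamma$ that multiplies $f_\lambda\theta_S$ by $\sigma_\lambda(-1)^{|S|}$, where half of the signs $\sigma_\lambda$ are positive. Then
$$k\le \tfrac12D\,s(w+1). \tag{5}$$

The proof uses the link between generators of ideals and antichains, which is due to Watanabe [10]. Put $I=\sum_jt_j\Lambda$ and $I'=\sum_lI\theta_l$. Irredundancy gives $\dim I-\dim I'=k$.

Order the monomials by $\lambda$ and then by $\sum_{l\in S}2^l$. A subspace has as many leading monomials as its dimension. If $\mu$ is the leading monomial of $t\in I$ and $\mu\theta_l\ne0$, then $\mu\theta_l$ is the leading monomial of $t\theta_l\in I'$. So the $k$ monomials that lead in $I$ but not in $I'$ form an antichain.

If the $t_j$ lie in one eigenspace of $\Gamma$, then $I$ and $I'$ are $\Gamma$-invariant and coincide in the other eigenspace. The antichain then lies in the same eigenspace as the $t_j$.

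For each $\lambda$, Lubell's inequality [11] states that the sets of an antichain satisfy $\sum_S\binom w{|S|}^{-1}\le1$. This gives (4). It also gives (5), because the largest $\binom wj$ with even $j$ and the largest with odd $j$ add up to $s(w+1)$. Both bounds are attained by antichains consisting of one layer for each $\lambda$. In particular, $K=s(w)$ for $w$ copies of the W state.

### C. $\mathcal E_{PP}$ in the XX ground state at fixed separation

Consider
$$\mathcal H=-\sum_j\big[(1-\gamma)\sigma^x_j\sigma^x_{j+1}+(1+\gamma)\sigma^y_j\sigma^y_{j+1}\big]-2h\sum_j\sigma_j^z \tag{6}$$
on a ring made of the consecutive arcs A, $\mathrm C_1$, B, $\mathrm C_2$. The two gaps have $c_1,c_2\ge1$ sites. We write $n_X$ for the number of flipped spins in a region X.

For $\gamma=0$ the lowest state with $m$ flips is a Slater determinant [12]. Its amplitudes are the maximal minors of an $N\times m$ matrix $U$ with orthonormal columns. Let $U_X$ consist of the rows in X. The probability of no flip in C is $\pi_0=\det(1-U_CU_C^\dagger)$. For every Slater determinant,
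$$\frac{\pi_0}{c+1}\big[S(\rho_A)-c-\log_2(c+1)\big]\le\mathcal E_{PP}\le S(\rho_A). \tag{7}$$

The upper bound holds because local measurements cannot increase the average entanglement between A and the rest.

For the lower bound, suppose $\pi_0>0$. We have $S(\rho_A)=\mathrm{Tr}\,h_2(U_AU_A^\dagger)$, where $h_2$ is the binary entropy. The normalized component with $n_C=0$ is again a Slater determinant. Its entanglement $S_0$ follows from the same formula with the matrix $U_A(1-U_C^\dagger U_C)^{-1}U_A^\dagger$.

This matrix exceeds $U_AU_A^\dagger$ by a positive matrix of rank at most $c$. The number of eigenvalues above any level therefore rises by between $0$ and $c$. Integrating against $h_2'$, whose negative part has integral $-1$, gives $S_0\ge S(\rho_A)-c$.

Now project on $n_A\equiv j$ and $n_B\equiv m-j$ modulo $c+1$. This forces $n_C=0$, so the output is pure. Let it have probability $\pi_0\nu_j$ and entanglement $S_j$. The outputs for different $j$ are orthogonal on both sides, so
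$$S_0\le\sum_j\nu_jS_j+\log_2(c+1).$$
The best of the $c+1$ outcomes gives (7).

Let $N\to\infty$ with fixed gaps, and with $m/N$ and $a/N$ tending to constants in $(0,1)$. Then $U_CU_C^\dagger$ tends to a direct sum of two finite sections of the sine kernel. Their eigenvalues are below one, so $\pi_0$ has a positive limit. Since $S(\rho_A)\sim\frac13\log_2N$ [13], we obtain $\mathcal E_{PP}=\Theta(\log N)$ at every fixed separation.

## IV. General Procedure for Optimal Extraction from Gaussian States

Let $\rho_{AB}$ be a fermionic Gaussian state, written in the occupation basis with the modes of A first. Let $L$ be the space of linear combinations $x=x_A+x_B$ of creation and annihilation operators with $x\rho_{AB}=0$. It is the null space of the form $\langle x^\dagger x\rangle$, a matrix of size $2(a+b)$.

Let $L_A$ and $L_B$ be the subspaces of $L$ acting on one block only. The square $Q(x)=x_B^2$ is a number, and it defines a quadratic form on $L$. Put
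$$r=\operatorname{rank}Q,\qquad w=\dim L-\dim L_A-\dim L_B-r .$$

**Main result.** *For every fermionic Gaussian state,*
$$K=\kappa(r,w),\qquad K_{\rm par}=\kappa\big(\max(r-1,0),\,w\big), \tag{8}$$
*where $\kappa(2e,w)=2^es(w)$ and $\kappa(2e+1,w)=2^es(w+1)$.*

The derivation has two steps, and it constructs the optimal projectors.

*Normal form of the support.* A Gaussian state is a product over its normal modes [14], so its support is the common kernel of $L$.

An orthonormal basis of $L_A$ consists of annihilation operators of modes of A that are certainly empty. All elements of $L$ anticommute with these operators, so modulo $L_A$ they do not involve those modes. Discarding such modes in both blocks changes none of $r$, $w$, $K$ and $K_{\rm par}$. We may therefore assume $L_A=L_B=0$.

Since $x$ acts as $x_A\otimes1+\Pi_A\otimes x_B$, the support is
$$\mathcal M=\{M:\ (x_A\Pi_A)\,M=M\,x_B^T\ \text{ for all }x\in L\}. \tag{9}$$
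The number $x^2=x_A^2+x_B^2$ vanishes on $L$, so both $x_A\Pi_A$ and $x_B^T$ square to $Q(x)$. Thus $\mathcal M$ is the space of intertwiners between two representations of the Clifford algebra of $Q$.

Choose an anticommuting basis $g_1,\dots,g_r,\eta_1,\dots,\eta_w$ of $L$, with $g_i^2=1$ and $\eta_j^2=0$ in this algebra. Let $e=\lfloor r/2\rfloor$ and $\omega=i^eg_1\cdots g_{2e}$. The elements $g_1,\dots,g_{2e}$ generate the full matrix algebra on $\mathbb C^{2^e}$. They commute with $\theta_j=\omega\eta_j$ and, for odd $r$, with $g=\omega g_r$.

The $\theta_j$ generate an algebra $\Lambda$ as in Sec. III B. Put $R=\Lambda$ for even $r$ and $R=\Lambda\oplus g\Lambda$ for odd $r$. We claim that each of the two representations is a direct sum of copies of
$$\mathcal Q=\mathbb C^{2^e}\otimes R, \tag{10}$$
where $R$ acts by left multiplication. On each copy the parity is $\pm\omega\otimes(-1)^{\deg}$, where $\deg$ counts the factors $\theta_j$ and $g$.

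To prove this, note that $L$ embeds in the span of the Majorana operators of the block, multiplied by $\Pi_A$ or transposed. The anticommutator is nondegenerate on that span. It therefore contains operators $\eta'_j$ with
$$\{\eta_j',\eta_l\}=\delta_{jl},\qquad \{\eta'_j,\eta'_l\}=\{\eta_j',g_i\}=0 .$$
As for ordinary fermion modes, the representation is then the direct sum of the $2^w$ copies $\theta_S\mathcal F$ of the common kernel $\mathcal F$ of the $\eta_j'$.

This kernel is invariant under the $g_i$ and the parity. Hence $\mathcal F=\mathbb C^{2^e}\otimes\mathcal F'$, with parity $\omega\otimes\Pi'$. For even $r$, take an eigenbasis of $\Pi'$. For odd $r$, the element $g$ exchanges the two eigenspaces of $\Pi'$, and we take a basis of one of them. Each basis vector generates one copy of $\mathcal Q$, which proves the claim.

The intertwiners between two copies of $\mathcal Q$ are the right multiplications by elements of $R$. In any solution of (2), $\chi$ is nonzero for some pair of copies, and we may restrict the solution to that pair. Conversely, a solution for one pair extends by zero. Both steps preserve definite parity. The problem is thus reduced to Eq. (3), with $t_j\in\mathcal Q$ and $z\in R$.

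*Optimal projectors.* There are four cases.

1. **Even $r$, all projections.** Equation (4) with $D=2^e$ gives $K=2^es(w)$.

2. **Even $r$, definite parity.** For $r=0$ the middle layer already has definite parity, so $K_{\rm par}=s(w)$. For $r\ge2$, half of the eigenvalues of $\omega$ are positive. Taking $\Gamma$ to be the parity in (5) gives $K_{\rm par}=2^{e-1}s(w+1)$.

3. **Odd $r$, all projections.** Replace $t_j$ by $t_j(1\pm g)$ and $\chi(z)$ by $\chi((1\pm g)z)$, with a sign for which the new form is nonzero. The new vectors lie in one eigenspace of right multiplication by $g$. This map is an involution $\Gamma$ as in (5), with the $D=2^{e+1}$ generators $v\otimes(1\pm g)$, where $v$ runs over a basis of $\mathbb C^{2^e}$. Hence $k\le2^es(w+1)$. A largest antichain in one eigenspace attains the bound, since $g$ acts on it as a scalar.

4. **Odd $r$, definite parity.** A relation $\sum_jt_jz_j=0$ with $z_j\in R$ splits into its even and odd parts. In each part no $z_j$ is invertible, so the coefficients of both $1$ and $g$ vanish. The $2k$ vectors $t_j$ and $t_jg$ are therefore irredundant over $\Lambda$, and (4) gives $k\le2^es(w)$. To attain this, take the monomials $v\otimes g^\sigma\theta_S$ with $|S|=\lfloor w/2\rfloor$, and their coordinates. Here $v$ runs over an eigenbasis of $\omega$, and $\sigma\in\{0,1\}$ is fixed by the required parity. Multiplication by $g$ changes the parity, and multiplication by $\theta_l$ raises $|S|$, so (3) holds.

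This proves (8). Since $s(n)\ge2^{\lfloor n/2\rfloor}$, it follows that
$$K_{\rm par}\ge2^{\lfloor(r+w-1)/2\rfloor}. \tag{11}$$

*Passage to spins.* The reduced state of two separated spin blocks differs from the fermionic one by a Jordan–Wigner string [15]. If $M_z$ are the fermionic slices, the spin slices are
$$M_z\,\Pi_B^{\,n_{C_1}(z)}. \tag{12}$$
When the $t_j$ have a common parity, the extra factor only changes signs in $|\chi\rangle$. The formula for $K_{\rm par}$ therefore holds for spins as well.

For blocks at the two ends of an open chain, the string is the sign $(-1)^{n_Bn_C}$. With bars denoting residues modulo two, it equals $i^{\,\bar n_B+\bar n_C-\overline{n_B+n_C}}$. The total parity is fixed, so the last term in the exponent depends only on $n_A$. The sign is then a product of local phases, and the formula for $K$ holds too.

### A. Application of the general procedure: the XX chain in and out of equilibrium

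Take the lowest state of (6) with $\gamma=0$ and $m$ flips. By spin reversal we may assume $m\le N/2$. With $x_+=\max(x,0)$, put
$$p=\min(a,b,m-c)_+,\qquad q=\min(a,b,m,a+b-m)_+ .$$
We prove the following statements.

**(i)** *For the end blocks of an open chain, $K=2^p\,s(q-p)$.*

**(ii)** *On a ring with $m<N/2$, one has $K_{\rm par}=s(q)$ if $p=0$, and $K_{\rm par}=2^{p-1}s(q-p+1)$ otherwise. If one gap has at least $m$ sites, then $K=s(q)$.*

**(iii)** *On a ring with $2\le m<N/2$ and $a,b\ge2$, with all projections allowed,*
$$\mathcal E_{PP}>0\iff a+b\ge m+2. \tag{13}$$

**(iv)** *The same statements hold, at all but isolated times, for the state evolving from any $m$ localized flips.*

For example, let the ring have four equal arcs and $m=N/4$. Then $K=s(N/4)$, which is $N/4-O(\log N)$ Bell pairs across a quarter of the ring.

*General position.* Let $V\subset\mathbb C^N$ be the space of occupied orbitals. We use only two of its properties.

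- **(G1)** No nonzero orbital vanishes on $m$ sites. Equivalently, no amplitude with $m$ flips vanishes.
- **(G2)** No two-dimensional subspace of $V$ contains, for each arc, a nonzero orbital vanishing on that arc.

Up to nonzero factors at each site, $V$ consists of the polynomials of degree less than $m$, evaluated at a monotonic sequence of real points $\xi_j$. On the ring, $m$ consecutive plane waves give $\xi_j=\cot[\pi(j-\frac12)/N]$. On the open chain, the standing waves give $\xi_j=\cos[\pi j/(N+1)]$. This proves (G1).

For (G2), let a rational function $f$ of degree $d\ge1$ be constant on each of several finite sets $X_i$, which lie in disjoint real intervals. We claim that
$$\sum_i(|X_i|-1)\le2d-2. \tag{14}$$
This is trivial for $d=1$. Eremenko, Gabrielov, Shapiro and Vainshtein [16] proved that if the sum equals $2d-2$, then $f$ is a Möbius transform of a real function. If (14) failed, we could apply their theorem after deleting points. So we may take $f$ to be real.

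Following their use of the preimage of the real axis, we assign a different one of the $2d-2$ critical points, counted with multiplicity, to each open interval between neighbouring points of one $X_i$. If the interval contains a critical point, we take that one.

Otherwise $f$ winds at least once around $\mathbb R\cup\{\infty\}$ along the interval. Its upper side then borders a single component $\Omega$ of the set where $f$ is not real. The function $f$ maps $\Omega$ properly onto a half-plane.

Suppose $l$ such intervals border $\Omega$. The boundary of $\Omega$ also contains an arc outside them, so some real value is taken at $l+1$ regular boundary points. The degree of $f$ on $\Omega$ is thus at least $l+1$. By the Riemann–Hurwitz formula, $\Omega$ contains at least $l$ critical points. This proves (14).

Now let polynomials $F,G$ span a plane violating (G2), and let their greatest common divisor have degree $\delta$. Apart from at most $\delta$ sites, $F/G$ is constant on each arc, and its degree is at most $m-1-\delta$. Equation (14) gives
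$$N+\delta\le2m\quad\text{(four arcs)},\qquad N+\delta\le2m-1\quad\text{(three arcs)}. \tag{15}$$
So (G2) holds in all the cases (i)–(iii).

*The integers $r$ and $w$.* The space $L$ is spanned by creation operators with coefficients $v\in V$ and annihilation operators with coefficients $v'\in V^\perp$, both supported in $\mathrm A\cup\mathrm B$. Orthogonality refers to the bilinear form $\sum_jv_jv'_j$.

By (G1), a set of $n$ sites supports $(n+m-N)_+$ independent vectors of $V$ and $(n-m)_+$ of $V^\perp$. Subtracting those supported in a single block leaves $p$ creation operators and $q$ annihilation operators. Hence $r+w=p+q$, and $r$ is twice the rank of the pairing $\sum_{j\in A}v_jv_j'$.

If $v$ pairs to zero with every $v'$, there is an orbital $F$ that equals $v$ on A and vanishes on B. Then $G=v-F$ vanishes on A, and $F+G$ vanishes on C. By (G2), $F$ and $G$ are linearly dependent, which forces $v$ to be supported in one block. The pairing thus has rank $p$, and
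$$r=2p,\qquad w=q-p. \tag{16}$$
With (8), this proves (i) and the first part of (ii).

*One long gap.* By symmetry let $c_2\ge m$, so that $p=0$. Let $\mathcal M$ be the fermionic support, and let $\mathcal M_j\subseteq\mathcal M$ be spanned by the slices in which the site $j\in\mathrm C_1$ is occupied. This subspace is the support for a Slater determinant of $m-1$ particles obeying (G1). It therefore has $r=0$ and $w\le q+1$.

For both supports, requiring the remaining sites of $\mathrm C_1$ to be empty does not change $L$. Indeed, the annihilation operators depend only on the orbitals restricted to $\mathrm A\cup\mathrm B$, and there are no creation operators because $c_2\ge m$. By (12), the spin support is therefore
$$\mathcal M+\sum_{j\in C_1}\mathcal M_j\Pi_B .$$

Take a solution of (2) for this space. If $\chi\neq0$ on $\mathcal M$, then $k\le s(q)$ by (8). Otherwise $u_iMt_l=0$ on $\mathcal M$, and $\chi\ne0$ on some $\mathcal M_j\Pi_B$.

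In that case, pair the $2k$ rows $(u_i,\,u_i\Pi_A)$ with the $2k$ columns $(\Pi_Bt_l,\,t_l)$. Since $\mathcal M_j$ is invariant under $M\mapsto\Pi_AM\Pi_B$, they satisfy (2) on $\mathcal M_j$, with the forms $\chi(M\Pi_B)$ and $\chi(\Pi_AM)$ on the two halves of the diagonal. Both forms are nonzero for the same pairs of copies in (10). The bound (4) applies and gives $2k\le s(q+1)\le2s(q)$. This completes (ii).

*The threshold.* If $a+b\ge m+2$, then $q\ge2$, and (ii) gives $K_{\rm par}\ge2$. Suppose instead that $a+b\le m+1$, so that $c\ge m$.

Evaluation at a site is a vector in the dual space $V^*$, and the amplitudes are the exterior products of $m$ such vectors. Let $E_A$ and $E_B$ be spanned by the evaluation vectors of the two blocks. By (G1), rows $u$ and columns $t$ can be identified with elements of $\bigwedge E_A$ and $\bigwedge E_B$.

For homogeneous $u$ and $t$, the vector left on C is
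$$J^{\deg t}\star(u\wedge t). \tag{17}$$
Here $\star:\bigwedge V^*\to\bigwedge V$ is the duality isomorphism, and $V$ is embedded in $\mathbb C^{c}$ by restriction to C. The map $J$ reverses the sign of an orbital on $\mathrm C_1$, and acts factor by factor on exterior products.

Let $u,t\ne0$ give zero on the whole spin support. Let $u^{(0)}$ be the nonzero component of $u$ of lowest degree, and $u^{(n)}$ the component of degree higher by $n$. Define $t^{(n)}$ likewise. Each total degree must vanish separately, so $u^{(0)}\wedge t^{(0)}=0$. For $a+b\le m$ this is impossible, because $E_A\cap E_B=0$. Hence $K=1$.

For $a+b=m+1$, the intersection is spanned by one vector $y$. A product of nonzero homogeneous elements of $\bigwedge E_A$ and $\bigwedge E_B$ vanishes exactly when both are divisible by $y$. We show that *all* components of $u$ and $t$ are divisible by $y$. Applied to $(u_1,t_2)$ and $(u_2,t_1)$ in (2), this gives $\chi(M)=u_1Mt_1=0$, so again $K=1$.

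Suppose not, and let $n$ be the first index at which $u^{(n)}$ or $t^{(n)}$ is not divisible by $y$. Then
$$\ell_1=\star(u^{(n)}\wedge t^{(0)}),\qquad\ell_2=\star(u^{(0)}\wedge t^{(n)})$$
are not both zero, and (17) gives $\ell_1=-J^n\ell_2$.

Let $V^A$ and $V^B$ be the spaces of orbitals vanishing on A and on B. Both products above are divisible by $y$, so $\ell_1,\ell_2\in\bigwedge(V^A\oplus V^B)$. Each has a definite number of factors from $V^A$, and these numbers differ by $n+1$. This rules out even $n$.

For odd $n$, let $Y$ be the smallest subspace with $\ell_1,\ell_2\in\bigwedge Y$. It is invariant under $J$, and under the involution $J'$ equal to $+1$ on $V^A$ and $-1$ on $V^B$.

If $J'J$ had an eigenvector $v\in Y$ with eigenvalue other than $\pm1$, both involutions would exchange the distinct lines through $v$ and $J'v$. Their eigenvectors in this plane would be orbitals vanishing on the four arcs in turn, against (G2).

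So $J'J$ has only the eigenvalues $\pm1$. Its eigenspaces are invariant, and $J=\pm J'$ on them, which provides a common eigenvector. Repeating this on quotients makes $J$ and $J'$ triangular in one basis of $Y$. Then $\ell_1$ and $\ell_2$ have the same leading monomial. The operator counting factors from $V^A$ is also triangular, so it has the same eigenvalue on both. This contradiction proves (iii).

*Time evolution.* The evolved state is a Slater determinant whose amplitudes are entire functions of time. The spaces $V$ violating (G1) or (G2) form a closed algebraic subset of the Grassmannian, since the planes in (G2) range over a projective variety. Choose a homogeneous polynomial in the amplitudes that vanishes on this subset but not in the lowest state with $m$ flips.

That state is nondegenerate, and by (G1) it overlaps the initial configuration. The normalized evolved state therefore converges to it in imaginary time. The polynomial is thus a nonzero entire function of time, and its zeros are isolated. This proves (iv).

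*Half filling.* On a ring with $m=N/2$, (G2) can fail, but the pairing loses at most one unit of rank. Indeed, take two linearly independent pairs $(F,G)$ and $(F',G')$ arising as in the derivation of (16). Each pair is coprime by (15). The polynomial $FG'-F'G$ has degree at most $N-2$ and vanishes on all $N$ sites, so the two pairs are proportional.

Hence $(r,w)$ is $(2p,0)$ or $(2p-2,2)$. The Bell pair obtained by parity measurements in the six-site XX ring of Ref. [3] has $p=1$, and so belongs to the second alternative.

### B. Application of the general procedure: the anisotropic XY ring

Take the lowest state of (6) in either parity sector. *For almost every $\gamma>0$ and $h\ge0$:*

**(v)** *If $a+b<N/2-2$, then $\mathcal E_{PP}=0$.*

**(vi)** *If $a+b\ge(N+3)/2$ and $a,b\le N/2-2$, then $\mathcal E_{PP}>0$, and $K_{\rm par}\ge2^{\lfloor a+b-(N+1)/2\rfloor}$.*

The state is a Gaussian product over pairs of momenta $\pm k$, with Bogoliubov angles given by $\cot2\vartheta_k=(h-\cos k)/(\gamma\sin k)$ [12]. The mode $k=0$ is filled in the odd sector, and $k=\pi$ is empty when present. The state is thus real analytic in $(\gamma,h)$ for $\gamma>0$.

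Choose $m$ of the given parity with $N/2-2\le m<N/2$. For $h=\cos(\pi m/N)$ and $\gamma\to0$, the state tends to the XX state with $m$ flips. By analyticity of the determinant, a reduced density matrix that has full rank in this XX state has full rank for almost every $(\gamma,h)$.

For (vi), property (G1) shows that $\rho_A$ and $\rho_B$ have full rank in the XX state, since $a,b\le m$. So $L_A=L_B=0$ almost everywhere. A pure Gaussian state has $N$ independent annihilators, and requiring them to avoid C imposes $2c$ conditions. Hence $r+w\ge N-2c=2(a+b)-N$, and (11) gives the claim.

For (v), the fermionic $\rho_{AB}$ has full rank in the XX state, again by (G1). To pass to spins, apply (16) with the two gaps in the role of the blocks. This gives $r=2\min(c_1,c_2,m-a-b)>0$.

So the state is annihilated by some $x_1+x_2$, with $x_i$ acting on $\mathrm C_i$ and $x_1^2=1$. It follows that $x_1x_2|\phi\rangle=-|\phi\rangle$. The operator $x_1x_2$ acts on C alone, is invertible, and reverses the parity of $\mathrm C_1$.

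The fermionic slices with even $n_{C_1}$ therefore span the same space as those with odd $n_{C_1}$, namely the whole space. By (12), the even ones are also spin slices. The spin state $\rho_{AB}$ thus has full rank, which proves (v).

## V. Discussion

Reference [3] suggested that projective extraction is tied to good quantum numbers. Our results make this quantitative. With conserved magnetization the blocks need only $m+2$ sites between them, however long the ring is. With parity alone they generically need about $N/2$ sites, and then extraction succeeds in both parity sectors.

When a gap has at least $m$ sites, no protocol gives a higher Schmidt rank than the two magnetization measurements. Indeed, for $q\ge1$ the component with $n_C=0$ contains $q$ entangled pairs of modes, and its central sector has the rank $s(q)$ found in (ii).

Some questions remain open. On an XX ring whose gaps are both shorter than $m$, we have the exact threshold and the exact $K_{\rm par}$ for $m<N/2$, but we have not determined how much projections that mix parities can add to the rank. The XY threshold is located only to within a few sites. We have also not optimized the probability of success at separations proportional to $N$, where we expect it to be very small at finite density. Finally, any noise of full rank destroys exact purity, so applications will call for an approximate version of (8).
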